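\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Mata}{\operatorname{A}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\setminus}{\smallsetminus}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\calC{\mathcal{C}}
\def\calV{\mathcal{V}}
\def\bfP{\mathbf{P}}
\def\bfQ{\mathbf{Q}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}[Def]{Notation}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{A short proof of the classification of large affine spaces
of non-singular matrices}
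\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\K$ be a field other than $\F_2$. De Seguins Pazzis has classified the affine
subspaces of non-singular matrices of $\Mat_n(\K)$ that have the greatest possible
dimension $\binom{n}{2}$, along with the linear subspaces of that dimension in which
no matrix has a non-zero eigenvalue in $\K$. We give a short, self-contained proof of
both classifications, valid for every such field and every $n$. It rests on a linear
relation between four linear forms. This relation shows that an irreducible space
contains no matrix of rank $1$, and it also produces the bilinear form for which the
space is alternating.
\end{abstract}

\section{Introduction}

\subsection{The problem and basic definitions}\label{basics}

Let $\K$ be a field and $n$ a positive integer. We write $\Mat_n(\K)$ for the space of
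$n \times n$ matrices over $\K$, and $\GL_n(\K)$ for the group of non-singular ones.
Matrices are identified with endomorphisms of $\K^n$. All vector spaces are
finite-dimensional, $E^*$ is the dual of $E$, and a \emph{plane} is a $2$-dimensional
linear subspace. For a linear subspace $V$ of $\End(E)$ and a vector $x \in E$, we put
$Vx:=\{ux \mid u \in V\}$.

Two sets of matrices $V$ and $W$ are \textbf{equivalent} ($V \sim W$) when
$W=RVS^{-1}$ with $R$ and $S$ non-singular, and \textbf{similar} ($V \simeq W$) when
one can take $R=S$. The matrices \textbf{congruent} to $P$ are the $RPR^T$ with $R$
non-singular. The quadratic forms \textbf{similar} to a form $q$ on $\K^n$ are the
forms $x \mapsto \lambda\,q(Sx)$ with $\lambda \in \K \setminus\{0\}$ and
$S \in \GL_n(\K)$.

\begin{Def}
A linear subspace $V$ of $\End(E)$ has a \textbf{trivial spectrum} when none of its
elements has a non-zero eigenvalue in $\K$.
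\end{Def}

Since $V$ is closed under scalar multiplication, this means that $x \notin Vx$ for all
$x \neq 0$, or again that $\id_E+u$ is invertible for all $u \in V$. If $\calV$ is an
affine subspace of non-singular matrices and $M \in \calV$, then $M^{-1}\calV=I_n+V$
for a space $V$ with a trivial spectrum. The dimension of $\calV$ is therefore governed
by the following theorem of Quinlan \cite{Quinlan} and de Seguins Pazzis
\cite{dSPrank}, which extends Gerstenhaber's bound for spaces of nilpotent matrices
\cite{Gerstenhaber}. We reprove it in Section \ref{adapted}.

\begin{theo}\label{bound}
If $\dim E=n$ and $V \subset \End(E)$ has a trivial spectrum, then
$\dim V \leq \binom{n}{2}$.
\end{theo}

\begin{Def}
A \textbf{maximal} subspace of $\End(E)$ is a linear subspace with a trivial spectrum
and with dimension $\binom{n}{2}$, where $n=\dim E$.
\end{Def}

\subsection{Reducibility}

A subspace of $\End(E)$ is \textbf{irreducible} when its elements have no common
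invariant subspace besides $\{0\}$ and $E$.

\begin{Not}
Given non-empty sets $V_1,\dots,V_p$ of square matrices of respective sizes
$n_1,\dots,n_p$, we write $V_1 \vee \cdots \vee V_p$ for the set of all block
upper-triangular matrices whose $k$-th diagonal block lies in $V_k$ for every $k$.
\end{Not}

The characteristic polynomial of a block-triangular matrix is the product of those of
its diagonal blocks, and $\binom{k}{2}+\binom{n-k}{2}+k(n-k)=\binom{n}{2}$. Hence
$V_1 \vee V_2$ is maximal whenever $V_1$ and $V_2$ are.

In the other direction, suppose that a maximal subspace $V$ of $\Mat_n(\K)$ has an
invariant subspace of dimension $k$, with $0<k<n$. After a conjugation,
$V \subset V_1 \vee V_2$, where $V_1 \subset \Mat_k(\K)$ and
$V_2 \subset \Mat_{n-k}(\K)$ are the spaces of diagonal blocks of $V$. Both have a
trivial spectrum, so Theorem \ref{bound} and the above identity force them to be
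maximal, with $V=V_1 \vee V_2$. By induction, we obtain:

\begin{prop}\label{decomposition}
Every maximal subspace of $\Mat_n(\K)$ is similar to $V_1 \vee \cdots \vee V_p$ for
some irreducible maximal spaces $V_1,\dots,V_p$.
\end{prop}

\subsection{Main theorems}

To $P \in \Mat_n(\K)$ we attach the quadratic form $q_P : x \mapsto x^TPx$. The matrix
$P$ is \textbf{alternate} when $q_P=0$, and $\Mata_n(\K)$ denotes the
$\binom{n}{2}$-dimensional space of these matrices. It is \textbf{non-isotropic} when
$q_P$ vanishes only at $0$; it is then non-singular. For a list
$\bfP=(P_1,\dots,P_p)$ of non-isotropic matrices of positive sizes $n_1,\dots,n_p$, put
$$V(\bfP):=P_1\Mata_{n_1}(\K) \vee \cdots \vee P_p\Mata_{n_p}(\K).$$

Our purpose is to give a new proof of the three results below. They are due to
de Seguins Pazzis \cite[Theorems 3, 4 and 7]{dSP}.

\begin{theo}\label{irreducible}
Suppose that $\#\K \geq 3$. A subspace of $\Mat_n(\K)$ is maximal and irreducible if and
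only if it equals $P\Mata_n(\K)$ for some non-isotropic matrix $P$.
\end{theo}

\begin{theo}[Classification of maximal spaces]\label{linear}
Suppose that $\#\K \geq 3$. Up to similarity, the maximal spaces of matrices are the
spaces $V(\bfP)$. One has $V(\bfP) \simeq V(\bfQ)$ if and only if the two lists have the
same sequence of sizes and each $Q_k$ is congruent to a non-zero scalar multiple
of $P_k$.
\end{theo}

\begin{theo}[Classification of large affine spaces]\label{affine}
Suppose that $\#\K \geq 3$. Up to equivalence, the $\binom{n}{2}$-dimensional affine
subspaces of $\Mat_n(\K)$ that lie in $\GL_n(\K)$ are the spaces $I_n+V(\bfP)$ with
$n_1+\cdots+n_p=n$. One has $I_n+V(\bfP) \sim I_n+V(\bfQ)$ if and only if the two lists
have the same sequence of sizes and each $q_{Q_k}$ is similar to $q_{P_k}$.
\end{theo}

\subsection{Earlier proofs and the present approach}

Nearly all the difficulty lies in the ``only if'' part of Theorem \ref{irreducible}.
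Its proof in \cite{dSP} takes about twenty pages: the theorem is applied inductively to
two overlapping corners of the matrices, the two normal forms are made compatible, and
the remaining entries are found through a case analysis. A much shorter proof is given
in \cite{dSPprimitive}, but it assumes $\#\K \geq n$ and relies on Atkinson's structure
theorem for primitive spaces of bounded rank matrices \cite{Atkinson}. The extension of
that method to simple algebras \cite{dSPunits} also needs a large field. We know of no
earlier proof, apart from the original one, that covers all fields with at least three
elements.

The proof given here covers all these fields and uses only elementary linear algebra.
In particular, it never applies the classification in a lower dimension. Let $V$ be a
maximal subspace of $\End(E)$. For each $x$, some non-zero linear form vanishes on
$Vx$, and the problem is to make that form depend linearly on $x$. We proceed in three
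steps.
\begin{enumerate}[1.]
\item On a suitable plane, a dimension count shows that the forms attached to four
lines satisfy a linear relation. This gives a linear choice on that plane.
\item It follows that the ranges of the rank $1$ operators of $V$ span a proper
invariant subspace. Thus an irreducible $V$ contains no such operator.
\item In the absence of rank $1$ operators, every plane is suitable, and the choices
made on the various planes fit together.
\end{enumerate}

Several ingredients are borrowed. Proposition \ref{decomposition} and Sections
\ref{model} and \ref{uniqueness} are condensed from \cite{dSP}. Section \ref{adapted} is
a variant of the cycle argument and dimension count of \cite[Proposition 10]{dSPrank}
and \cite[Section 4.2]{dSP}. The words \emph{adapted} and \emph{alternator} come from
later work of the same author (see \cite{dSPfew} and \cite{dSPunits}), and the device of
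changing the base point of an affine space is used for other purposes in
\cite{dSP,dSPconstant}. For $\#\K \geq n$, Corollary \ref{ranges}(a) is an instance of
a classical lemma of Flanders and Atkinson \cite{Flanders,Atkinson}. The third step is
in the spirit of the fundamental theorem of projective geometry. Our contribution is
the argument of Sections \ref{planes} to \ref{gluing}. No result from the literature
is assumed in the proofs of the main theorems.

\subsection{Structure of the paper}

Section \ref{model} deals with the spaces $P\Mata_n(\K)$ and contains the ``if'' part of
Theorem \ref{irreducible}. Section \ref{uniqueness} derives Theorems \ref{linear} and
\ref{affine} from Theorem \ref{irreducible}. Section \ref{core} proves Theorem
\ref{bound} and the ``only if'' part of Theorem \ref{irreducible}; it does not depend
on the previous two sections and may be read first. Section \ref{F2} locates the use of
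the assumption on $\K$.

\section{Elementary facts on the spaces $P\Mata_n(\K)$}\label{model}

Put $x^\bot:=\{y \in \K^n : y^Tx=0\}$. A matrix that is congruent to an alternate one is
alternate, whence
\begin{equation}\label{congruence}
\Mata_n(\K)\,S^{-1}=S^T\Mata_n(\K) \quad \text{for all $S \in \GL_n(\K)$.}
\end{equation}

\begin{lemma}\label{alternate}
One has $\Mata_n(\K)x=x^\bot$ for every non-zero $x \in \K^n$. Moreover, if
$R \in \GL_n(\K)$ satisfies $R\Mata_n(\K)=\Mata_n(\K)$, then $R$ is a scalar matrix.
\end{lemma}

\begin{proof}
Clearly $\Mata_n(\K)x \subset x^\bot$. Choose $z$ with $z^Tx=1$. For $y \in x^\bot$, the
alternate matrix $yz^T-zy^T$ maps $x$ to $y$, which gives the reverse inclusion.
If $R\Mata_n(\K)=\Mata_n(\K)$, then $R$ preserves every hyperplane $x^\bot$. Hence $R^T$
preserves every line, and so it is scalar.
\end{proof}

\begin{prop}\label{example}
If $P \in \Mat_n(\K)$ is non-isotropic, then $P\Mata_n(\K)$ is maximal and irreducible.
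\end{prop}

\begin{proof}
Let $x \neq 0$. The hyperplane $P\Mata_n(\K)x=Px^\bot$ does not contain $x$, for $x=Py$
with $y \in x^\bot$ would give $q_P(y)=0$ and $y \neq 0$. Thus
$\K^n=\K x \oplus P\Mata_n(\K)x$. It follows that the spectrum is trivial, and that an
invariant subspace containing $x$ is the whole of $\K^n$. Finally, the dimension is
$\binom{n}{2}$ because $P$ is non-singular.
\end{proof}

\begin{prop}\label{oneblock}
Let $P$ and $Q$ be non-isotropic matrices of size $n$.
\begin{enumerate}[(a)]
\item $P\Mata_n(\K) \simeq Q\Mata_n(\K)$ if and only if $Q$ is congruent to a non-zero
scalar multiple of $P$.
\item $I_n+P\Mata_n(\K) \sim I_n+Q\Mata_n(\K)$ if and only if $q_Q$ is similar to $q_P$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{congruence}, $R\bigl(P\Mata_n(\K)\bigr)R^{-1}=RPR^T\Mata_n(\K)$ for
$R \in \GL_n(\K)$. By Lemma \ref{alternate}, this equals $Q\Mata_n(\K)$ exactly when $Q$
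is a non-zero scalar multiple of $RPR^T$.

(b) The space $I_n+P\Mata_n(\K)$ is equivalent to
$$\calC_P:=\bigl(I_n+P\Mata_n(\K)\bigr)P^T=P^T+\Mata_n(\K)
=\{M \in \Mat_n(\K) : q_M=q_P\}.$$
If $q_Q=\lambda\,q_P \circ S$ with $\lambda \neq 0$ and $S$ non-singular, then
$\calC_Q=\lambda S^T\calC_P S$. Conversely, let $\calC_Q=R\,\calC_P S$ with $R$ and $S$
non-singular. Taking translation vector spaces gives
$\Mata_n(\K)=R\Mata_n(\K)S=R(S^T)^{-1}\Mata_n(\K)$, so $R=\lambda S^T$ for some
$\lambda \neq 0$ by Lemma \ref{alternate}. Then $\lambda S^TPS \in \calC_Q$, that is,
$q_Q=\lambda\,q_P \circ S$.
\end{proof}

\section{Existence and uniqueness in the classification theorems}\label{uniqueness}

\begin{lemma}\label{flag}
Suppose that $V(\bfQ)=R\,V(\bfP)\,S^{-1}$ with $R$ and $S$ in $\GL_n(\K)$. Then $\bfP$
and $\bfQ$ have the same sequence of sizes, and $S$ is block upper-triangular for these
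sizes.
\end{lemma}

\begin{proof}
Put $V:=V(\bfP)$. Let $F_k$ be the span of the first $n_1+\cdots+n_k$ vectors of the
canonical basis, with $F_0=\{0\}$, and let $x \in F_k \setminus F_{k-1}$. The space $V$
contains every operator that vanishes on $F_{k-1}$ and has its range in $F_{k-1}$.
Hence $F_{k-1} \subset Vx \subset F_k$, and $Vx/F_{k-1}$ is a hyperplane of
$F_k/F_{k-1}$ by Lemma \ref{alternate}. Therefore
$$1+\dim Vx=n_1+\cdots+n_k.$$
So the sizes can be read off the set of values of $x \mapsto \dim Vx$ on the non-zero
vectors, and the sets $F_k \setminus F_{k-1}$ are the level sets of this function. The
same holds for $V(\bfQ)$, and $\dim V(\bfQ)Sx=\dim Vx$ for all $x$. Thus the sizes agree
and $SF_k=F_k$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{linear} and \ref{affine}, given Theorem
\ref{irreducible}]
Each $V(\bfP)$ is maximal by Proposition \ref{example} and the stability of maximality
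under $\vee$. Each maximal space is similar to some $V(\bfP)$ by Proposition
\ref{decomposition} and Theorem \ref{irreducible}. The first assertion of Theorem
\ref{affine} then follows from the reduction in Section \ref{basics}.

For the remaining assertions, observe that if $R$ and $S$ are non-singular and block
upper-triangular, with diagonal blocks $R_k$ and $S_k$, then
\begin{equation}\label{blocks}
R\,(V_1 \vee \cdots \vee V_p)\,S^{-1}=R_1V_1S_1^{-1} \vee \cdots \vee R_pV_pS_p^{-1}
\end{equation}
for all non-empty sets $V_k$ of matrices of the matching sizes. With Proposition
\ref{oneblock}, this shows that the stated conditions are sufficient.

If $V(\bfQ)=S\,V(\bfP)\,S^{-1}$, then Lemma \ref{flag} and \eqref{blocks} give
$P_k\Mata_{n_k}(\K) \simeq Q_k\Mata_{n_k}(\K)$ for all $k$, and Proposition
\ref{oneblock}(a) applies.

If $I_n+V(\bfQ)=R\,(I_n+V(\bfP))\,S^{-1}$, then $V(\bfQ)=R\,V(\bfP)\,S^{-1}$, so the
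sizes agree and $S$ is block upper-triangular. So is $RS^{-1} \in I_n+V(\bfQ)$, and
hence so is $R$. Now \eqref{blocks} gives
$I_{n_k}+P_k\Mata_{n_k}(\K) \sim I_{n_k}+Q_k\Mata_{n_k}(\K)$ for all $k$, and
Proposition \ref{oneblock}(b) applies.
\end{proof}

\section{Structure of the irreducible maximal spaces}\label{core}

Throughout this section, $E$ has dimension $n \geq 1$ and $V$ is a linear subspace of
$\End(E)$ with a trivial spectrum.

\subsection{Adapted vectors}\label{adapted}

\begin{Def}
A non-zero vector $x \in E$ is \textbf{$V$-adapted} when no element of $V$ has range
$\K x$. We denote by $N(V)$ the sum of the ranges of the rank $1$ elements of $V$.
\end{Def}

\begin{lemma}\label{cycle}
One has $N(V) \neq E$. In particular, the $V$-adapted vectors span $E$.
\end{lemma}

\begin{proof}
Suppose that $N(V)=E$. There are then a basis $(e_1,\dots,e_n)$ of $E$ and operators
$u_i \in V$ with $\im u_i=\K e_i$. Draw an arrow $i \to j$ whenever $u_ie_j \neq 0$.
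Some arrow leaves each vertex, so there is a directed cycle, possibly a loop. Let $C$ be
the vertex set of a shortest one. From each $i \in C$ there is exactly one arrow to a
vertex of $C$, as a second one would create a shorter cycle. With
$x:=\sum_{j \in C} e_j$, the vector $u_ix$ is therefore a non-zero multiple of $e_i$ for
every $i \in C$. Hence $x \in Vx$, a contradiction.

Every vector outside $N(V)$ is adapted, and the vectors outside a proper subspace
span $E$.
\end{proof}

Let $x$ be $V$-adapted, and put $V_x:=\{u \in V : ux=0\}$. Each $u \in V_x$ induces an
endomorphism $\overline{u}$ of $E/\K x$. These endomorphisms form a space
$\overline{V_x}$, which has a trivial spectrum because the characteristic polynomial of
$\overline{u}$ divides that of $u$. If $\overline{u}=0$, then $\im u \subset \K x$, and
so $u=0$. Hence
$$\dim V=\dim Vx+\dim \overline{V_x}.$$
As $x \notin Vx$, induction on $n$ (the case $n=1$ being obvious) gives
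$\dim V \leq (n-1)+\binom{n-1}{2}=\binom{n}{2}$. This proves Theorem \ref{bound}, and
the case of equality yields:

\begin{lemma}\label{equality}
If $V$ is maximal and $x$ is $V$-adapted, then $E=\K x \oplus Vx$ and $\overline{V_x}$
is maximal.
\end{lemma}

\subsection{Four lines in a plane}\label{planes}

For the rest of Section \ref{core}, we assume that $\#\K \geq 3$.

\begin{Def}
An \textbf{alternator} of $V$ on a linear subspace $F$ of $E$ is a linear map
$\varphi : F \to E^*$, written $x \mapsto \varphi_x$, such that $\varphi_x$ vanishes on
$Vx$ for every $x \in F$.
\end{Def}

Expanding $\varphi_{x+y}(u(x+y))=0$, we see that an alternator satisfies
\begin{equation}\label{polar}
\varphi_x(uy)+\varphi_y(ux)=0 \quad \text{for all $x,y \in F$ and $u \in V$.}
\end{equation}

\begin{lemma}[Key lemma]\label{key}
Suppose that $V$ is maximal. Let $x$ be $V$-adapted, and let $y \in E$ be a vector whose
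class $\overline{y} \in E/\K x$ is $\overline{V_x}$-adapted. Then $V$ has an alternator
$\varphi$ on the plane $\Vect(x,y)$ such that $\varphi_x \neq 0$.
\end{lemma}

\begin{proof}
Consider $\Gamma:=\{(ux,uy) \mid u \in V\} \subset E \times E$. Projecting onto the
first factor, and applying Lemma \ref{equality} to both $V$ and $\overline{V_x}$, we find
$$\dim \Gamma=\dim Vx+\dim V_x\,y \geq \dim Vx+\dim \overline{V_x}\,\overline{y}
=(n-1)+(n-2).$$
Thus $\Gamma$ has codimension at most $3$ in $E \times E$.

Choose $t \in \K \setminus \{0,1\}$, and non-zero forms $f_1,f_2,f_3,f_4$ in $E^*$ that
vanish, respectively, on the proper subspaces $Vx$, $Vy$, $V(x+y)$ and $V(x+ty)$. The
four linear forms that map $(v,w) \in E \times E$ to
$$f_1(v), \qquad f_2(w), \qquad f_3(v+w), \qquad f_4(v+tw)$$
vanish on $\Gamma$, so they are linearly dependent. Absorb the coefficients of a
non-trivial relation into the $f_i$. Some of the $f_i$ may now be zero, but not all, and
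$$f_1+f_3+f_4=0, \qquad f_2+f_3+tf_4=0.$$
Put $f:=tf_1$ and $g:=-f_2$, so that $f+g=(1-t)f_3$. We have $(f,g) \neq (0,0)$, since
otherwise $f_1=f_2=f_3=0$ and then $f_4=0$. Moreover,
\begin{equation}\label{three}
\text{$f$ vanishes on $Vx$, \quad $g$ on $Vy$, \quad and $f+g$ on $V(x+y)$.}
\end{equation}
If $f=0$, then $g$ vanishes on $Vy$ and $V(x+y)$, hence also on $Vx$, and the pair
$(g,0)$ satisfies \eqref{three} too. So we may assume that $f \neq 0$.

Define $\varphi_{\alpha x+\beta y}:=\alpha f+\beta g$. For $u \in V$, the quadratic form
$z \mapsto \varphi_z(uz)$ on $\Vect(x,y)$ vanishes at $x$, $y$ and $x+y$ by
\eqref{three}, so it is zero.
\end{proof}

\begin{cor}\label{ranges}
Suppose that $V$ is maximal, and let $x$ be $V$-adapted. Then:
\begin{enumerate}[(a)]
\item $\im u \subset Vx$ for every $u \in V_x$;
\item $N(V) \subset Vx$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $n \geq 2$. Let $u \in V_x$, and take $y$ and $\varphi$ as in Lemma
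\ref{key}. By \eqref{polar}, $uy$ lies in $\Ker \varphi_x$, which is the hyperplane
$Vx$. By Lemma \ref{cycle} applied to $\overline{V_x}$, these vectors $y$ span $E$
together with $x$. This proves (a).

Now let $u \in V$ have rank $1$. If $ux \neq 0$, then $\im u=\K\,ux \subset Vx$.
Otherwise $\im u \subset Vx$ by (a).
\end{proof}

\subsection{Ruling out the operators of rank $1$}

\begin{prop}\label{invariant}
If $V$ is maximal, then $N(V)$ is invariant under $V$. If $V$ is also irreducible, then
it contains no operator of rank $1$.
\end{prop}

\begin{proof}
Let $z \in N(V) \setminus \{0\}$ and $u \in V$. The operator $a:=\id_E+u$ is invertible.
The space $V':=Va^{-1}$ is maximal, because $\id_E+va^{-1}=(\id_E+u+v)\,a^{-1}$ is
invertible for all $v \in V$. Its elements have the same ranges as those of $V$, so
$N(V')=N(V)$.

If $az$ were outside $N(V)$, it would be $V'$-adapted, and Corollary \ref{ranges}(b)
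applied to $V'$ would give
$$z \in N(V') \subset V'(az)=Vz,$$
which is impossible. Hence $az \in N(V)$, and $uz=az-z \in N(V)$.

If $V$ is irreducible, then $N(V)=\{0\}$, since $N(V) \neq E$ by Lemma \ref{cycle}.
\end{proof}

\subsection{Construction of the bilinear form}\label{gluing}

We now prove the ``only if'' part of Theorem \ref{irreducible}. Let $E=\K^n$, and let
$V$ be maximal and irreducible. If $n=1$, then $V=\{0\}=\Mata_1(\K)$, so we assume that
$n \geq 2$. By Proposition \ref{invariant} every non-zero vector is adapted, and Lemma
\ref{equality} gives
\begin{equation}\label{split}
E=\K x \oplus Vx \quad \text{for all $x \in E \setminus \{0\}$.}
\end{equation}

\begin{claim}\label{allplanes}
The space $V$ has a non-zero alternator on every plane.
\end{claim}

\begin{proof}
Let $(x,y)$ be a basis of the plane. For $u \in V_x$, Corollary \ref{ranges}(a) shows
that $\im u \cap \K x=\{0\}$, so $\overline{u}$ has the same rank as $u$. Thus
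$\overline{V_x}$ contains no operator of rank $1$. The vector $\overline{y}$ is then
$\overline{V_x}$-adapted, and Lemma \ref{key} applies.
\end{proof}

\begin{claim}\label{nonisotropic}
If $\varphi$ is a non-zero alternator on a plane $F$, then $\varphi_x(x) \neq 0$ for all
$x \in F \setminus \{0\}$. In particular, every linear form that vanishes on the
hyperplane $Vx$ is a multiple of $\varphi_x$.
\end{claim}

\begin{proof}
Suppose that $\varphi_x(x)=0$. Then $\varphi_x=0$ by \eqref{split}. Extend $x$ to a
basis $(x,y)$ of $F$. The form $\varphi_y$ vanishes on $Vy$, and on $Vx$ by
\eqref{polar}, hence on $Vz$ for all $z \in F$. Applying \eqref{split} to a non-zero
vector $z$ of $F \cap \Ker \varphi_y$, we get $\varphi_y=0$. Thus $\varphi=0$, a
contradiction.
\end{proof}

Fix a non-zero vector $e$ and a linear form $f$ with kernel $H:=Ve$. For each non-zero
$y \in H$, the two claims allow us to choose an alternator $\varphi$ on $\Vect(e,y)$ with
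$\varphi_e=f$, and we put $g_y:=\varphi_y$. We also put $g_0:=0$. Then
\begin{equation}\label{gy}
g_y(uy)=0 \quad \text{and} \quad g_y(ue)=-f(uy) \qquad
\text{for all $y \in H$ and $u \in V$.}
\end{equation}

\begin{claim}
The map $y \mapsto g_y$ from $H$ to $E^*$ is linear.
\end{claim}

\begin{proof}
Let $y,z \in H$ and $\lambda \in \K$, and put $d:=g_{\lambda y+z}-\lambda g_y-g_z$. The
second identity in \eqref{gy} shows that $d$ vanishes on $Ve=H$. By \eqref{split}, we
will have $d=0$ as soon as $d$ vanishes on $Vw$ for some non-zero $w \in H$.

If $y$ and $z$ lie on a common line $\K w$ of $H$, then all three terms of $d$ vanish on
$Vw$. Otherwise, take a non-zero alternator $\psi$ on the plane
$F:=\Vect(y,z) \subset H$. By Claim \ref{nonisotropic}, $g_v$ is a multiple of $\psi_v$
for each $v \in F$. As $\psi$ is linear, $d=\psi_w$ for some $w \in F$. Either $w=0$, or
$w$ is a non-zero vector of $H$ such that $d$ vanishes on $Vw$. In both cases $d=0$.
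\end{proof}

Since $E=\K e \oplus H$, we may now define a linear map $\Phi : E \to E^*$ by
$\Phi_{\alpha e+y}:=\alpha f+g_y$ for $\alpha \in \K$ and $y \in H$. For $x=\alpha e+y$
and $u \in V$, the identities \eqref{gy} give
$$\Phi_x(ux)=\alpha^2f(ue)+\alpha\bigl(f(uy)+g_y(ue)\bigr)+g_y(uy)=0,$$
so $\Phi$ is an alternator on $E$. Every non-zero vector $x$ lies in a plane that
contains $e$, and $\Phi_e \neq 0$. Hence $\Phi_x(x) \neq 0$ by Claim
\ref{nonisotropic}.

Write $\Phi_x(y)=x^TBy$ with $B \in \Mat_n(\K)$. We have shown that $B$ is
non-isotropic and that $BV \subset \Mata_n(\K)$. Comparing dimensions, we obtain
$V=P\Mata_n(\K)$ with $P:=B^{-1}$. Finally, $P$ is non-isotropic because
$q_P(Bx)=q_B(x)$ for all $x$. Theorem \ref{irreducible} is proved, and with it Theorems
\ref{linear} and \ref{affine}. \qed

\section{On the field with two elements}\label{F2}

The assumption $\#\K \geq 3$ enters the argument at a single point, namely the choice of
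$t$ in Lemma \ref{key}: a plane over $\F_2$ has only three lines. The assumption cannot
be dropped. Section 6 of \cite{dSP} exhibits an irreducible maximal subspace of
$\Mat_3(\F_2)$ that contains a matrix of rank $1$, so Proposition \ref{invariant} and
Theorem \ref{irreducible} both fail over that field.

\end{document}
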